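\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\srg{\mathrm{srg}}

\title{Strongly regular graphs with $\mu=2$ and small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shpectorov and Zhao showed that there is no strongly regular graph with parameters
$(85,14,3,2)$. We extend this from $\lm=3$ to all $\lm$. Apart from the lattice graphs, the
Shrikhande graph and the Clebsch graph, a strongly regular graph with parameters
$(v,k,\lm,2)$ satisfies $k\geq\frac34\lm^2+10$ and $k>\lm^2-\lm^{3/2}+\frac12\lm+1$. This
doubles the leading constant in the bound $k\geq\frac12\lm(\lm+3)$ of Brouwer, Neumaier and
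Bagchi, and it eliminates infinitely many further feasible parameter sets, among them
$(1944,67,10,2)$. The main step is an asymptotically sharp lower bound on the order of a
connected regular graph in which non-adjacent vertices have at most one common neighbour.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. A connected non-complete graph is \emph{strongly
regular} with parameters $(v,k,\lm,\mu)$, or an $\srg(v,k,\lm,\mu)$, if it is $k$-regular on
$v$ vertices and two distinct vertices have $\lm$ or $\mu$ common neighbours, according as
they are adjacent or not. A parameter set that passes the standard integrality, Krein and
absolute bound tests is called \emph{feasible}; see \cite{BvM}.

We study the case $\mu=2$. The examples include the \emph{lattice graphs} (the line graphs of
$K_{n,n}$), the Shrikhande graph $\srg(16,6,2,2)$, the Clebsch graph $\srg(16,5,0,2)$ and the
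Gewirtz graph $\srg(56,10,0,2)$. Brouwer and Neumaier \cite{BN} proved that if $\mu=2$ and
$k<\frac12\lm(\lm+3)$, then the neighbourhood of each vertex is a disjoint union of cliques.
Bagchi \cite{Bagchi} showed that such a graph is a lattice graph. Thus every other strongly
regular graph with $\mu=2$ has
\begin{equation}\label{old}
k\geq\tfrac12\lm(\lm+3).
\end{equation}
The smallest case with $\mu=2$ that remained open was settled by an extensive computer
enumeration.

\begin{theorem}[Shpectorov and Zhao \cite{SZ}]\label{SZthm}
No $\srg(85,14,3,2)$ exists.
\end{theorem}

Further parameter sets have since been excluded by semidefinite programming \cite{LY,LWYC}
and by means of unimodular lattices \cite{Akiyama}, but all of them have $\mu\geq 9$. As far as
we know, \eqref{old} is still the best general bound for $\mu=2$. Our main result strengthens
both \eqref{old} and Theorem \ref{SZthm}. Throughout the paper we put
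$$
B(\lm)=\lm^2-\lm^{3/2}+\tfrac12\lm+1.
$$

\begin{theorem}\label{mainthm}
Let $G$ be an $\srg(v,k,\lm,2)$ other than a lattice graph, the Shrikhande graph and the
Clebsch graph. Then
\begin{enumerate}
\item[\rm(a)] $k\geq\frac34\lm^2+10$; and
\item[\rm(b)] $k>B(\lm)$.
\end{enumerate}
\end{theorem}

The Gewirtz graph attains equality in (a). For $\lm=3$, part (a) is equivalent to Theorem
\ref{SZthm}. We quote \cite{SZ} for this one parameter set and do not reprove it. The rest of
the proof needs no computer.

\begin{corollary}\label{new sets}
There are no strongly regular graphs with parameters
$$
(1944,67,10,2),\qquad(15811,186,17,2),\qquad(25725,236,19,2),
$$
or, for an integer $m\geq 3$, with parameters
\begin{equation}\label{family}
\left(\tfrac12(m+1)^2(9m^2-4),\ 3m^2+4m+2,\ 2m+6,\ 2\right).
\end{equation}
The first three sets, and the sets \eqref{family} with $m\equiv 2\pmod 4$ and $m\geq 14$, are
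feasible and satisfy \eqref{old}.
\end{corollary}

Like \cite{BN} and \cite{SZ}, we begin with the subgraph induced on the neighbours of a
vertex. Two non-adjacent vertices of this subgraph have at most one common neighbour in it.
Shpectorov and Zhao call the cubic graphs of order $14$ with this property \emph{good}, and
we use the same word for all valencies and orders. The core of the paper is the following
statement, for which \cite{BN} gives the lower bound $\frac12\lm(\lm+3)$.

\begin{theorem}\label{localthm}
A connected non-complete good graph that is regular of valency $\lm\geq 6$ has more than
$B(\lm)$ vertices.
\end{theorem}

The leading term is best possible, since there are such graphs of order $\lm^2+\lm$ for every
$\lm\geq 6$.

Following Brouwer and Neumaier, we view a good graph as a partial linear space without
triangles and quadrangles. Counting the vertices near a vertex shows that a small good graph
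must have long lines. Counting the edges near a line works in the opposite direction. When
all lines have the same size, these are the usual counts from the theory of Moore geometries
(compare \cite{Kantor}). The difficulty is that the sizes may vary widely, so that the second
count can be very weak for a badly placed line. We overcome this by choosing a line that
minimises a suitable average.

The paper is organised as follows. Section 2 collects the background facts. In Section 3, we
discuss good graphs and their lines, and in Section 4 we carry out the two counts. In Section
5, we choose the line and prove Theorem \ref{localthm}. Section 6 contains the proofs of
Theorem \ref{mainthm} and Corollary \ref{new sets}. In Section 7, we comment on sharpness and
on what remains open.

\section{Preliminaries}

\subsection{Graphs}

We identify a set of vertices with the subgraph induced on it. The set $G_1(x)$ of neighbours
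of a vertex $x$ of $G$ is the \emph{local subgraph} at $x$. By the eigenvalues of $G$ we mean
those of its adjacency matrix $A$.

\subsection{Strongly regular graphs}

The standard facts used here can be found in \cite{BvM}. Let $G$ be an $\srg(v,k,\lm,2)$.
Besides $k$, it has two eigenvalues, $r\geq 0$ and $-m<-1$, where $r-m=\lm-2$ and $rm=k-2$.
Hence
\begin{equation}\label{valency}
k=m(m+\lm-2)+2.
\end{equation}
Irrational eigenvalues can occur only for parameters of the form $(4\mu+1,2\mu,\mu-1,\mu)$.
Since $(9,4,1,2)$ gives $r=1$ and $m=2$, the numbers $r$ and $m$ are always integers when
$\mu=2$.

\begin{lemma}\label{divisibility}
Let $n=r+m=\lm+2m-2$. Then $r$ has multiplicity
$$
f=\frac{(m-1)k(k+m)}{2n},
$$
and $n$ divides $N_m=(m-2)(m-1)(m+1)(m^2-2)$.
\end{lemma}

\begin{proof}
We have $2v=(k-r)(k+m)$, and the trace of $A+mI$ is $mv=k+m+fn$. Together with $rm=k-2$, this
gives the formula for $f$. Modulo $n$, we have $k\equiv-(m^2-2)$ and $k+m\equiv-(m-2)(m+1)$.
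So $N_m\equiv(m-1)k(k+m)\equiv 0$.
\end{proof}

If $m=2$, then the parameters are $((\lm+2)^2,2\lm+2,\lm,2)$, and $G$ is a lattice graph or
the Shrikhande graph \cite{Shrikhande}. Also, the Clebsch graph is the only $\srg(16,5,0,2)$.
So from now on we assume that $m\geq 3$.

\section{Local structure of $G$}

\begin{definition}
A graph is \emph{good} if any two distinct non-adjacent vertices have at most one common
neighbour. A \emph{line} of a good graph is a maximal clique with at least two vertices.
\end{definition}

Every local subgraph $G_1(x)$ is regular of valency $\lm$. It is good, because $x$ is one of
the two common neighbours of any two non-adjacent vertices of $G_1(x)$.

\begin{lemma}\label{lines}
In a good graph,
\begin{enumerate}
\item[\rm(a)] every edge lies in exactly one line;
\item[\rm(b)] a vertex outside a line has at most one neighbour on it; and
\item[\rm(c)] two disjoint lines are joined by at most one edge.
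\end{enumerate}
\end{lemma}

\begin{proof}
The common neighbours of two adjacent vertices are pairwise adjacent, which gives (a) and
(b). Suppose that $xy$ and $x'y'$ are distinct edges with $x,x'\in L$ and $y,y'\in N$, where
$L$ and $N$ are disjoint lines. By (b), we have $x\neq x'$ and $y\neq y'$, and $x$ is not
adjacent to $y'$. But $x$ and $y'$ have the two common neighbours $x'$ and $y$, a
contradiction.
\end{proof}

The next lemma is essentially Bagchi's observation \cite{Bagchi}.

\begin{lemma}\label{component}
If $k<(\lm+1)(\lm+2)$, then some local subgraph of $G$ has a connected component that is not
complete.
\end{lemma}

\begin{proof}
Otherwise all maximal cliques of $G$ have size $\lm+2$, every edge lies in exactly one of
them, and every vertex lies in $t=k/(\lm+1)$ of them. The incidence matrix $C$ of vertices and
maximal cliques then satisfies $CC^T=A+tI$. It has $vt/(\lm+2)<v$ columns, so $A+tI$ is
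positive semidefinite and singular. Hence $t=m$. Substituting $k=m(\lm+1)$ in
\eqref{valency} yields $(m-1)(m-2)=0$, contrary to $m\geq 3$.
\end{proof}

\section{Counting vertices and edges}\label{counts}

In this section and the next, $H$ is a connected non-complete good graph of order $h$, regular
of valency $\lm$. For a line $L$, let $s(L)=|L|-1$. As $H$ is connected and not complete, we
have $1\leq s(L)\leq\lm-1$. By Lemma \ref{lines}(a), $\sum_{L\ni x}s(L)=\lm$ for every vertex
$x$. We put
$$
Q(x)=\sum_{L\ni x}s(L)^2.
$$

\begin{lemma}\label{vertex count}
For every vertex $x$, we have $h\geq\lm^2+\lm+1-Q(x)$.
\end{lemma}

\begin{proof}
Let $L$ be a line through $x$. Each $y\in L\setminus\{x\}$ has $\lm-s(L)$ neighbours outside
$L$, and they are at distance two from $x$ by Lemma \ref{lines}(b). As $H$ is good, no vertex
is obtained twice in this way. So $\sum_{L\ni x}s(L)(\lm-s(L))=\lm^2-Q(x)$ vertices are at
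distance two from $x$.
\end{proof}

The second count involves the following averages.

\begin{definition}
For a line $M$ and a vertex $x\in M$, let
$$
q(M,x)=\frac{1}{s(M)}\sum_{y\in M\setminus\{x\}}\left(Q(y)-s(M)^2\right).
$$
The \emph{weight} of $M$ is $q(M)=\min_{x\in M}q(M,x)$. For a line $L$ and $x\in L$, let
$$
g_L(x)=\sum_{M\ni x,\ M\neq L}s(M)q(M).
$$
\end{definition}

All these numbers are non-negative.

\begin{lemma}\label{edge count}
Let $L$ be a line, $s=s(L)$ and $d=\lm-s$. Then
$$
h\lm\geq\lm(s+1)(d+1)+\sum_{x\in L}g_L(x).
$$
\end{lemma}

\begin{proof}
Counting ordered pairs of adjacent vertices, we get $h\lm=\sum_N s(N)(s(N)+1)$, where $N$ runs
over all lines. We keep the following terms of this sum:
\begin{itemize}
\item the line $L$;
\item for each $x\in L$, the lines $M\neq L$ through $x$;
\item for each such $x$ and $M$, and each $y\in M\setminus\{x\}$, the lines $N\neq M$ through
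$y$.
\end{itemize}
No line is listed twice. Indeed, a line of the second kind meets $L$ only in $x$. For a line
$N$ of the third kind, $x$ is the only neighbour of $y$ on $L$, and $x\notin N$. So $N$ is
disjoint from $L$, and it determines the edge $xy$ by Lemma \ref{lines}(c).

The lines of the third kind through a given $y$ contribute $Q(y)-s(M)^2+\lm-s(M)$. Hence $M$
and all the lines of the third kind arising from it contribute
$$
s(M)(s(M)+1)+s(M)\left(q(M,x)+\lm-s(M)\right)\geq s(M)\left(\lm+1+q(M)\right).
$$
For each $x\in L$, the numbers $s(M)$ add up to $d$. Therefore,
$$
h\lm\geq s(s+1)+(s+1)d(\lm+1)+\sum_{x\in L}g_L(x).
$$
Since $s+d(\lm+1)=\lm(d+1)$, the claim follows.
\end{proof}

\section{Choosing $L$}

We now prove Theorem \ref{localthm}. Let $\lm\geq 6$, and set
$$
\sg=\sqrt\lm+\tfrac12,\qquad e=\lm\sg.
$$
Then $2<\sg\leq\lm/2$ and $B(\lm)=\lm^2+\lm+1-e$. Suppose, for a contradiction, that
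$h\leq B(\lm)$. By Lemma \ref{vertex count}, all vertices $x$ and all lines $M$ satisfy
\begin{equation}\label{Qbound}
Q(x)\geq e\qquad\text{and}\qquad q(M)\geq e-s(M)^2.
\end{equation}
Since $(s+1)(d+1)=sd+\lm+1$, Lemma \ref{edge count} shows that every line $L$ satisfies
\begin{equation}\label{target}
\lm sd+\sum_{x\in L}g_L(x)\leq\lm^2(\lm-\sg).
\end{equation}
We will find a line violating \eqref{target}.

\subsection{Medium lines}

Call a line $L$ \emph{medium} if $\sg\leq s(L)\leq\lm-\sg$.

\begin{lemma}\label{medium}
Medium lines exist.
\end{lemma}

\begin{proof}
As $Q(x)\geq\lm\sg$, every vertex $x$ lies on a line $L$ with $s(L)\geq\sg$. Suppose that no
line is medium. Then every vertex lies on a line with $s(L)>\lm/2$, and it cannot lie on two
of them. So these lines partition $H$.

Let $L$ be a smallest part, with $s=s(L)$ and $d=\lm-s$. The $(s+1)d$ edges leaving $L$ end in
different parts by Lemma \ref{lines}(c). Thus
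$$
h\geq(s+1)\left(1+(s+1)d\right).
$$
For $d=1$, this is $h\geq\lm^2+\lm$. For $d\geq 2$, we have $(s+1)d\geq 2(\lm-1)$, and so
$h>(\frac12\lm+1)(2\lm-1)\geq\lm^2+\lm$. In both cases $h>B(\lm)$, a contradiction.
\end{proof}

We also need a numerical fact.

\begin{lemma}\label{numerical}
For $\sg\leq z\leq\lm/2$, both of the functions
\begin{align*}
F_1(z)&=z(\lm-z)\left(\lm+\sg(\lm-z)\right),\\
F_2(z)&=z(\lm-z)\left(\lm+\max\{e-z^2,\tfrac12e\}\right)
\end{align*}
are greater than $\lm^2(\lm-\sg)$.
\end{lemma}

\begin{proof}
The number $z_0=\sqrt{e/2}$ is the geometric mean of $\sg$ and $\lm/2$, so it lies between
them. A product of positive concave functions is log-concave, and hence it takes its minimum
over an interval at an end point. This applies to $F_1$ on $[\sg,\lm/2]$ and to $F_2$ on
$[\sg,z_0]$. On $[z_0,\lm/2]$, the function $F_2$ increases. Moreover, $F_1$ and $F_2$ agree
at $\sg$ and at $\lm/2$. So it suffices to check $F_1(\sg)$ and $F_2(z_0)$.

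First,
$$
F_1(\sg)-\lm^2(\lm-\sg)=(\lm-\sg)^2(\sg^2-\lm)>0.
$$
Next, write $\lm=a^2$ and $\sg=2b^2$ with $a,b>0$. Then $z_0=ab$ and $a=2b^2-\frac12$, and
$u=b-1$ is positive. We obtain
\begin{align*}
\frac{F_2(z_0)-\lm^2(\lm-\sg)}{\lm^2}&=b(a-b)(1+b^2)-a^2+2b^2\\
&=2b^5-5b^4+\tfrac32b^3+3b^2-\tfrac12b-\tfrac14\\
&=2u^5+\tfrac32u^3+5\left(u^2-\tfrac14\right)^2+\tfrac7{16}>0.\qedhere
\end{align*}
\end{proof}

\subsection{A medium line of least weight}

Fix a medium line $L$ whose weight is least among all medium lines. Let $s=s(L)$ and
$d=\lm-s$, so that $s,d\geq\sg$. A line $M\neq L$ that meets $L$ has $s(M)\leq d\leq\lm-\sg$.
Hence either $M$ is medium or $s(M)<\sg$. By the choice of $L$ and by \eqref{Qbound},
\begin{equation}\label{neighbours}
q(M)\geq\min\{q(L),\,e-\sg^2\}.
\end{equation}

\begin{lemma}
We have $q(L)<e-\sg^2$.
\end{lemma}

\begin{proof}
Otherwise \eqref{neighbours} gives $g_L(x)\geq d(e-\sg^2)=d\sg(\lm-\sg)$ for all $x\in L$.
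Since $sd\geq\sg(\lm-\sg)$, the left side of \eqref{target} is then at least
$sd\left(\lm+\sg(\lm-\sg)\right)\geq F_1(\sg)$. This contradicts Lemma \ref{numerical}.
\end{proof}

So we can write $q(L)=e-\tau^2$ with $\tau>\sg$, and \eqref{Qbound} shows that $\tau\leq s$.
Let $t=\min\{\tau,d\}$. Choose $x_0\in L$ with $q(L,x_0)=q(L)$, and let $\bar g$ be the
average of $g_L(x)$ over the $s$ vertices $x\in L\setminus\{x_0\}$.

\begin{lemma}\label{average}
We have $\bar g\geq d(e-t^2)$ and $\bar g\geq d^2e/(t+d)$.
\end{lemma}

\begin{proof}
Let $M\neq L$ be a line through $x\in L$. Then $q(M)\geq e-\tau^2$ by \eqref{neighbours}, and
$q(M)\geq e-s(M)^2$ by \eqref{Qbound}. As $s(M)\leq d$, it follows that
$$
q(M)\geq e-\left(\min\{s(M),t\}\right)^2.
$$
The square on the right is at most $t^2$, and it is also at most $t\,s(M)$. Multiplying by
$s(M)$ and summing over $M$, we get
$$
g_L(x)\geq d(e-t^2)\qquad\text{and}\qquad g_L(x)\geq de-t\left(Q(x)-s^2\right).
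$$
By the choice of $x_0$, the average of $Q(x)-s^2$ over $L\setminus\{x_0\}$ equals $q(L)$,
which is at most $e-t^2$. Hence
$$
\bar g\geq d(e-t^2)\qquad\text{and}\qquad\bar g\geq de-t(e-t^2).
$$
Adding $t$ times the first inequality to $d$ times the second gives $(t+d)\bar g\geq d^2e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Since $g_L(x_0)\geq 0$, inequality \eqref{target} implies
$$
s(\lm d+\bar g)\leq\lm^2(\lm-\sg).
$$
Suppose that $s\leq d$. Since $t\leq s$, we have $t+d\leq\lm$, so Lemma \ref{average} gives
$\bar g\geq\sg d^2$. Thus $s(\lm d+\bar g)\geq F_1(s)$, where $\sg\leq s\leq\lm/2$.

Now suppose that $d\leq s$. Since $t\leq d$, Lemma \ref{average} gives
$\bar g\geq d\max\{e-d^2,\frac12e\}$. Thus $s(\lm d+\bar g)\geq F_2(d)$, where
$\sg\leq d\leq\lm/2$.

Both cases contradict Lemma \ref{numerical}. Therefore $h>B(\lm)$.
\end{proof}

\section{Eliminating parameter sets}

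We return to the strongly regular graph $G$, with $\mu=2$ and $m\geq 3$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
We start with (b). For $\lm\leq 5$, equation \eqref{valency} gives $k\geq 3\lm+5>B(\lm)$. Let
$\lm\geq 6$, and suppose that $k\leq B(\lm)$. Then $k<(\lm+1)(\lm+2)$, so by Lemma
\ref{component} some local subgraph has a non-complete component. This component is good and
regular of valency $\lm$, and it has at most $k$ vertices. This contradicts Theorem
\ref{localthm}.

We turn to (a). The difference
$$
B(\lm)-\left(\tfrac34\lm^2+10\right)=\lm^{3/2}\left(\tfrac14\sqrt\lm-1\right)+\tfrac12\lm-9
$$
increases for $\lm\geq 16$ and is positive at $\lm=17$. So (a) follows from (b) when
$\lm\geq 17$.

Suppose that $\lm\leq 16$ and that (a) fails. By \eqref{valency}, this means that
$$
\lm(3\lm-4m)>4(m-4)(m+2).
$$
For $m\geq 9$, the left side is at most $192$ and the right side is at least $220$. Hence
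$m\leq 8$. For each $m$, Table \ref{cases} gives the resulting ranges of $\lm$ and
$n=\lm+2m-2$. Its last column lists the cases in which $n$ divides $N_m$, as required by Lemma
\ref{divisibility}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
$m$ & $\lm$ & $n$ & $N_m$ & $(k,\lm)$\\ \hline
3 & 0--16 & 4--20 & 56 & $(5,0)$, $(14,3)$, $(17,4)$, $(35,10)$\\ \hline
4 & 6--16 & 12--22 & 420 & $(34,6)$, $(42,8)$, $(46,9)$, $(66,14)$, $(70,15)$\\ \hline
5 & 8--16 & 16--24 & 1656 & $(67,10)$, $(92,15)$, $(97,16)$\\ \hline
6 & 11--16 & 21--26 & 4760 & none\\ \hline
7 & 13--16 & 25--28 & 11280 & none\\ \hline
8 & 15--16 & 29--30 & 23436 & none\\ \hline
\end{tabular}
\caption{Candidates with $\lm\leq 16$ and $k<\frac34\lm^2+10$}
\label{cases}
\end{table}

The pair $(5,0)$ gives the Clebsch graph, and $(14,3)$ is excluded by Theorem \ref{SZthm}. The
pairs $(17,4)$ and $(34,6)$ give the non-integral multiplicities $f=\frac{85}2$ and
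$f=\frac{323}2$. All other pairs violate (b), because $B(8)>46$, $B(9)>59$, $B(10)>74$, and
$B(\lm)>151$ for $14\leq\lm\leq 16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{new sets}]
For the first three sets, $(m,r,f)$ equals $(5,13,536)$, $(8,23,4074)$ and $(9,26,6608)$,
respectively. The set \eqref{family} has smallest eigenvalue $-m$, with $r=3m+4$ and
$f=\frac18(m-1)(3m+2)k$. In all cases $m\geq 3$, $\lm>0$ and $k<\frac34\lm^2$. So Theorem
\ref{mainthm}(a) shows that no graph exists.

If $m\equiv 2\pmod 4$ in \eqref{family}, then $k$ is even and $4$ divides $3m+2$, so $v$ and
$f$ are integers. For all the listed sets, the Krein conditions take the form
$$
(r+1)(2+r-rm)\leq(k+r)(m-1)^2,\qquad(m-1)(k+m-4)\leq(k-m)(r+1)^2,
$$
and they hold because $r>m\geq 3$. The absolute bounds hold because both multiplicities exceed
$k$, while $v<k^2/2$. Finally, \eqref{old} is immediate for the first three sets. For
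\eqref{family} it reads $m^2-11m-25\geq 0$, which is true for $m\geq 13$.
\end{proof}

\section{Conclusion}

Theorem \ref{localthm} is purely local, so it applies in any diameter. Consider a $k$-regular
graph in which adjacent vertices have $\lm\geq 6$ common neighbours and non-adjacent vertices
have at most two. If $k\leq B(\lm)$, then all its local subgraphs are disjoint unions of
cliques, and hence $\lm+1$ divides $k$. In particular, this is a feasibility condition for
distance-regular graphs with $c_2=2$.

The leading term in Theorem \ref{localthm} cannot be improved. Take as vertices the ordered
pairs $(i,j)$ of distinct elements of a set of size $\lm+1$, and join $(i,j)$ to $(j,i)$ and
to all $(i,j')$ with $j'\neq j$. This graph is connected, good and regular of valency $\lm$,
and its order is $\lm^2+\lm$.

One would like to replace both parts of Theorem \ref{mainthm} by the single bound
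$k\geq\lm^2+10$. We have not proved this, and the two counts of Section \ref{counts} cannot
give it. Indeed, if $\lm=s(s+1)$ and all lines have size $s+1$, then both counts hold with
equality for $h=\lm^2+\lm+1-\lm s$, which is less than $B(\lm)+\lm$. Even the bound
$h\geq\lm^2-\lm+1$ in Theorem \ref{localthm} would exclude $\srg(400,21,2,1)$, which would be
a good graph and whose existence is, to our knowledge, undecided. Our results also leave open
Conway's $\srg(99,14,1,2)$, and the problem of proving Theorem \ref{SZthm} without a computer.

\end{document}
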